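\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The rank of balanced matrix factorizations]{Kn\"{o}rrer periodicity and the rank of balanced matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Buchweitz--Greuel--Schreyer rank conjecture for balanced matrix factorizations over an arbitrary regular local ring. The bound is sharp, and it is independent of the characteristic and of the degree of the potential. We deduce the optimal lower bound for the rank of Ulrich bundles on smooth double covers of projective spaces.
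\end{abstract}

\maketitle

\section{Introduction}

Kn\"{o}rrer periodicity \cite{Kno} adds two variables to a hypersurface singularity and doubles the size of each \emph{matrix factorization} \cite{Eis}. The same doubling is visible in its noncommutative form \cite{CW}. Buchweitz, Greuel and Schreyer conjectured that no construction is more economical.

To be precise, let $(S,\mathfrak{m})$ be a regular local ring and $0\neq \omega\in\mathfrak{m}^2$. Assume that the singular locus of $R=S/(\omega)$ has codimension $c\geq 2$ in ${\rm Spec}\,R$. Then \cite[Conjecture~A]{BGS} predicts that every non-free maximal Cohen--Macaulay $R$-module $M$ satisfies
\begin{align}\label{equ:BGS}
{\rm rank}_R\, M\geq 2^{\lfloor (c-2)/2\rfloor}.
\end{align}

The conjecture holds for quadrics \cite{Kno, BEH}. For projective hypersurfaces, the cases of rank two and three are treated in \cite{Kle, Tri}, and generic polynomials of given degree and strength in \cite{Erm}. For Ulrich bundles on smooth hypersurfaces in characteristic zero, linear lower bounds are obtained in \cite{LRT}, and the conjectured bound in even degree is deduced from a divisibility theorem in \cite{DRV}. We refer to \cite{BES, BW} for related conjectures. We mention that the total rank theorem \cite{Wal} does not apply to the endomorphism complex of a matrix factorization; indeed, it fails already for bounded complexes \cite{IW}.

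The goal of this paper is to prove (\ref{equ:BGS}) for a class of matrix factorizations which is defined over every ring, and which is stable under base change, tensor products and the Kn\"{o}rrer functor. We do not settle the conjecture in general; see Remark~\ref{rem:limit}.

Let $P^\bullet=(P^0,P^1;d^0,d^1)$ be a matrix factorization of $\omega$, where $P^0$ and $P^1$ are free of rank $N\geq 1$. We call $N$ its \emph{size}. Denote by $D$ the $2N\times 2N$ matrix with off-diagonal blocks $d^0$ and $d^1$, and by $I_j(D)$ the ideal of its $j\times j$ minors. Set $I=I_1(D)$. The factorization is \emph{reduced} if $I\subseteq\mathfrak{m}$. We say that it is \emph{balanced} if $I_N(D)$ and $I^N$ have the same integral closure.

The main result is as follows; see Theorems~\ref{thm:size} and~\ref{thm:rank}.

\vskip 5pt

\noindent {\bf Theorem I}. \; \emph{Let $P^\bullet$ be a reduced balanced matrix factorization of size $N$ over a commutative noetherian local ring $S$, and let $\ell$ be the analytic spread of $I$. Then we have
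$$N\geq 2^{\lfloor(\ell-1)/2\rfloor}.$$
If $S$ is regular and $R$ and $c$ are as above, then the $R$-module ${\rm Cok}(d^0)$ has rank $N/2$ and satisfies the Buchweitz--Greuel--Schreyer bound {\rm (\ref{equ:BGS})}.}

\vskip 5pt

The ring $S$ need not contain a field, and no grading is assumed. Equality holds for the factorizations obtained by iterating the Kn\"{o}rrer functor; see Example~\ref{exm:Kos}.

The key ingredient is the following bound on the dimension of a complete family of contractible matrix factorizations; see Theorem~\ref{thm:proj}.

\vskip 5pt

\noindent {\bf Theorem II}. \; \emph{Let $Y$ be a projective scheme of dimension $n$ over a field, and let $L$ be an ample globally generated line bundle on $Y$. Let $d^0$ and $d^1$ be $N\times N$ matrices of sections of $L$, with $N\geq 1$, such that $d^0d^1=d^1d^0=\omega\cdot{\rm Id}$ for some section $\omega$ of $L^2$. Assume that
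$${\rm rank}\, d^0(y)+{\rm rank}\, d^1(y)\geq N \quad \mbox{for all } y\in Y.$$
Then we have $N\geq 2^{\lfloor n/2\rfloor}$.}

\vskip 5pt

We prove Theorem~II by counting the sections of the sheaf of cycles in the endomorphism complex, after twisting by a line bundle which is almost an Ulrich sheaf. The count shows that these sections occupy a fraction $2^{-n-1}$ of the available space. On the other hand, the identity endomorphism is a cycle. When $n$ is even, the supertrace supplies one more factor of two.

The line bundles that we use are those from which Eisenbud and Schreyer \cite{ES} build supernatural bundles. The idea of replacing an Ulrich sheaf by an asymptotic one in positive characteristic is due to Ma \cite{Ma}; see also \cite{IMW}. The use of the unit of a differential graded algebra to bound its rank goes back to \cite{BE}.

The following consequences do not mention the notion of balancedness; see Theorems~\ref{thm:forms} and~\ref{thm:double}.

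\vskip 5pt

\noindent {\bf Theorem III}. \; \emph{Let $e$ and $n$ be positive integers.
\begin{enumerate}
\item Let $X\subseteq\mathbb{P}^{n+1}$ be a smooth hypersurface of degree $2e$ over a field. Every nonzero arithmetically Cohen--Macaulay bundle on $X$ whose module of sections is presented by a square matrix of forms of degree $e$ has rank at least $2^{\lfloor (n-1)/2\rfloor}$.
\item Let $X\rightarrow\mathbb{P}^n$ be a double cover branched along a smooth hypersurface of degree $2e$, over an algebraically closed field of characteristic different from $2$. Every nonzero Ulrich bundle on $X$ has rank at least $2^{\lfloor (n-1)/2\rfloor}$.
\end{enumerate}
Over $\mathbb{C}$, both bounds are attained for all $e$ and $n$.}

\vskip 5pt

Section~2 introduces balanced matrix factorizations, and Section~3 computes the cohomology of the auxiliary line bundles. Theorem~II is proved in Section~4, and Theorem~I in Section~5. The final section contains Theorem~III and an application to noncommutative matrix factorizations.

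Rings are commutative and noetherian, except in Example~\ref{exm:nc}. Upper indices of matrix factorizations and of their endomorphism complexes are read modulo two. For integral closures, we refer to \cite{HS}.

\section{Balanced matrix factorizations}

In this section, we collect the elementary properties of balanced matrix factorizations.

\subsection{} Let $S$ be a ring and $\omega\in S$ an arbitrary element, possibly zero. A matrix factorization $P^\bullet$ of $\omega$ of size $N$ is given by two $N\times N$ matrices $d^0$ and $d^1$ satisfying $d^0d^1=d^1d^0=\omega\cdot{\rm Id}$. Equivalently, it is given by an odd endomorphism $D$ of $S^N\oplus S^N$ with $D^2=\omega\cdot{\rm Id}$. It is \emph{contractible} if $Dh+hD={\rm Id}$ for some odd endomorphism $h$. We write $(a;b)$ for the factorization of $ab$ of size one with $d^0=a$ and $d^1=b$.

The following fact is well known; compare \cite{Eis}.

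\begin{lem}\label{lem:local}
Let $(S,\mathfrak{m})$ be local. The following statements are equivalent.
\begin{enumerate}
\item The matrix $D$ has rank at least $N$ modulo $\mathfrak{m}$.
\item We have $P^\bullet\simeq (1;\omega)^{\oplus a}\oplus(\omega;1)^{\oplus (N-a)}$ for some $a$.
\item The factorization $P^\bullet$ is contractible.
\end{enumerate}
Moreover, they hold whenever $\omega\notin\mathfrak{m}^2$.
\end{lem}

\begin{proof}
Assume that $d^0$ has an invertible entry. After changing bases, $d^0$ is the direct sum of $(1)$ and a smaller matrix. The two equations $d^0d^1=d^1d^0=\omega\cdot {\rm Id}$ then show that $(1;\omega)$ splits off. The same applies to $d^1$. Hence $P^\bullet$ is a direct sum of copies of $(1;\omega)$ and $(\omega;1)$, which are contractible, and of a factorization $Q^\bullet$ with entries in $\mathfrak{m}$.

If $Q^\bullet=0$, all three statements hold. If $Q^\bullet\neq 0$, then $\omega\in\mathfrak{m}^2$ and $Q^\bullet$ is not contractible. In this case the rank of $D$ modulo $\mathfrak{m}$ equals the number of split summands, which is less than $N$. So all three statements fail.
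\end{proof}

\begin{cor}\label{cor:sing}
Let $S$ be a regular domain and $\omega\neq 0$. Then every prime ideal $\mathfrak{p}$ containing $I_N(D)$ contains $\omega$, and $S_\mathfrak{p}/(\omega)$ is not regular.
\end{cor}

\begin{proof}
Lemma~\ref{lem:local} implies that $\omega\in\mathfrak{p}^2S_\mathfrak{p}$.
\end{proof}

\subsection{} Set $I=I_1(D)$. We always have $I_N(D)\subseteq I^N$. By \cite[Corollary~1.2.5]{HS}, the factorization $P^\bullet$ is balanced if and only if
\begin{align}\label{equ:red}
I_N(D)\, I^s=I^{N+s} \quad\mbox{for some } s\geq 0.
\end{align}
By the valuative criterion \cite[Theorem~6.8.3]{HS}, it is also equivalent to require that $I_N(D)V=I^NV$ for every homomorphism from $S$ to a discrete valuation ring $V$.

Assume that $IV=gV$ is nonzero. Then $D/g$ is a matrix factorization of $\omega/g^2$ over $V$. By Lemma~\ref{lem:local}, the equality $I_N(D)V=I^NV$ holds if and only if $D/g$ is contractible.

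Let $P'^\bullet$ be a factorization of $\omega'$ of size $N'$, with matrix $D'$. The $\mathbb{Z}_2$-graded tensor product $P^\bullet\otimes P'^\bullet$ has matrix $D\otimes 1+1\otimes D'$. It is a factorization of $\omega+\omega'$ of size $2NN'$. The \emph{Kn\"{o}rrer functor} extends scalars to $S[u,v]$ and then takes the tensor product with $(u;v)$; see \cite{Kno}.

\begin{prop}\label{prop:closure}
Every factorization of size one is balanced. The class of balanced factorizations is stable under extension of scalars and under tensor products. In particular, it is stable under the Kn\"{o}rrer functor.
\end{prop}

\begin{proof}
The first statement is clear, and (\ref{equ:red}) is preserved by any ring homomorphism.

Let $P^\bullet$ and $P'^\bullet$ be balanced, with ideals of entries $I$ and $I'$. The entries of their tensor product generate $I+I'$. Take a homomorphism $S\rightarrow V$ to a discrete valuation ring with $(I+I')V=gV$ nonzero. By symmetry, we may assume that $IV=gV$. Then $D/g$ has a contracting homotopy $h$. The odd operator $h\otimes 1$ anticommutes with $1\otimes D'/g$. Therefore, it is a contracting homotopy of $(D\otimes 1+1\otimes D')/g$, as required.
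\end{proof}

\begin{exm}\label{exm:Kos}
{\rm By Proposition~\ref{prop:closure}, the Koszul factorization
$$(a_1;b_1)\otimes\cdots\otimes(a_m;b_m)$$
of $\sum_i a_ib_i$ is balanced for arbitrary elements $a_i$ and $b_i$. Its size is $2^{m-1}$. If these $2m$ elements form a regular sequence in the maximal ideal of a local ring, then $I$ has analytic spread $2m$. So the first bound in Theorem~I is attained. If $m\geq 2$, $S$ is regular of dimension $2m$ and $\sum_i a_ib_i$ has an isolated singularity, then $c=2m-1$ and equality holds in (\ref{equ:BGS}).}
\end{exm}

\section{Almost Ulrich line bundles}

In this section, $k$ is an algebraically closed field and $n\geq 1$. We set $T=(\mathbb{P}^1_k)^n$. For two quantities $a_q$ and $b_q$ depending on a positive integer $q$, we write $a_q\approx b_q$ if $a_q-b_q=O(q^{n-1})$ as $q$ tends to infinity.

We use the following standard estimate; see \cite[Example~1.2.33]{Laz}, whose proof works in any characteristic. If $\mathcal{Q}$ is a coherent sheaf on a projective scheme with support of dimension $s$, and $M$ is a line bundle, then $h^i(\mathcal{Q}\otimes M^q)=O(q^s)$ for each $i$.

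\begin{lem}\label{lem:T}
Let $\mathcal{N}$ be a coherent sheaf of generic rank $\delta$ on $T$. Fix integers $c_1,\dots,c_n$, and let $\nu$ be the number of negative ones among them. Then we have
$$h^i(T,\mathcal{N}\otimes\mathcal{O}(qc_1,\dots,qc_n))\approx
\begin{cases}\delta\, |c_1\cdots c_n|\, q^n, & \mbox{if } i=\nu;\\ 0, & \mbox{otherwise}.\end{cases}$$
\end{lem}

\begin{proof}
For $t$ large, the sheaf $\mathcal{N}\otimes\mathcal{O}(t,\dots,t)$ is globally generated. Choose $\delta$ sections which form a basis at the generic point. They give an injection $\mathcal{O}(-t,\dots,-t)^{\oplus\delta}\rightarrow\mathcal{N}$, whose cokernel has support of dimension at most $n-1$. By the estimate above, we may replace $\mathcal{N}$ by $\mathcal{O}(-t,\dots,-t)^{\oplus\delta}$. The result then follows from the K\"{u}nneth formula.
\end{proof}

Let $\pi\colon Y\rightarrow T$ be a finite surjective morphism, and let $\delta\geq 1$ be the generic rank of $\pi_*\mathcal{O}_Y$. We set
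$$L=\pi^*\mathcal{O}(1,1,\dots,1),\qquad U=\pi^*\mathcal{O}(1,2,\dots,n),\qquad m_q=\delta\, n!\, q^n.$$
For a sheaf $\mathcal{F}$ on $Y$ and an integer $j$, we write
$$\mathcal{F}\langle j\rangle=\mathcal{F}\otimes U^q\otimes L^{qj}.$$
The dependence on $q$ is suppressed in this notation. The next result says that $U^q$ is almost an Ulrich sheaf with respect to $L^q$.

\begin{prop}\label{prop:Ulrich}
For each fixed integer $j$, the following statements hold.
\begin{enumerate}
\item If $j\geq 0$, then $\chi(\mathcal{O}_Y\langle j\rangle)\approx h^0(\mathcal{O}_Y\langle j\rangle)\approx m_q\binom{n+j}{n}$.
\item If $-n\leq j\leq -1$, then $h^i(\mathcal{O}_Y\langle j\rangle)\approx 0$ for all $i$.
\item We have $h^n(\mathcal{O}_Y\langle -n-1\rangle)\approx m_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\pi$ is finite, the cohomology of $\mathcal{O}_Y\langle j\rangle$ is that of
$$\pi_*\mathcal{O}_Y\otimes\mathcal{O}(q(1+j),\dots,q(n+j)).$$
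We apply Lemma~\ref{lem:T} with $c_i=i+j$. In (1), all the $c_i$ are positive with product $n!\binom{n+j}{n}$. In (2), one of them is zero. In (3), they are $-n,\dots,-1$.
\end{proof}

\section{Periodic complexes on projective schemes}

In this section, we prove Theorem~II. The central result is Proposition~\ref{prop:key}, which concerns an arbitrary exact periodic complex with a constant cycle.

\subsection{} Keep the notation of Section~3, and assume that $k$ has characteristic $p>0$. Let $V=V^0\oplus V^1$ be a finite dimensional $\mathbb{Z}_2$-graded vector space. Let
$$\partial\colon V\otimes_k\mathcal{O}_Y\longrightarrow V\otimes_k L$$
be an odd morphism with $(\partial\otimes L)\circ\partial=0$. We assume that the resulting periodic complex is exact on the fibre at each closed point of $Y$.

\begin{prop}\label{prop:key}
Assume that $\partial(\epsilon\otimes 1)=0$ for some nonzero $\epsilon\in V^0$. Then we have $\dim V\geq 2^{n+1}$. Assume further that $n$ is even, and that $(\tau\otimes L)\circ\partial$ vanishes on $V^1\otimes_k\mathcal{O}_Y$ for some nonzero linear form $\tau$ on $V^0$. Then we have $\dim V\geq 2^{n+2}$.
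\end{prop}

\begin{proof}
Fix bases of $V^0$ and $V^1$, and let $q$ run through the powers of $p$. Raising the entries of $\partial$ to the $q$-th power, we obtain an odd morphism
$$\partial_q\colon V\otimes_k\mathcal{O}_Y\longrightarrow V\otimes_k L^q.$$
It squares to zero, and it has the same ranks as $\partial$ on each fibre. Raising the coordinates of $\epsilon$ and $\tau$ to the $q$-th power, we obtain a vector $\epsilon_q$ and a linear form $\tau_q$ with the same properties for $\partial_q$.

Denote by $Z^i$ the kernel of $\partial_q$ on $V^i\otimes_k\mathcal{O}_Y$; it depends on $q$. Exactness on the fibres implies that $\dim V^0=\dim V^1$. By Lemma~\ref{lem:local} with $\omega=0$, the complex is locally split exact. Hence we have exact sequences of vector bundles
\begin{align}\label{seq:Z}
0\longrightarrow Z^i\langle j\rangle\longrightarrow V^i\otimes_k\mathcal{O}_Y\langle j\rangle\longrightarrow Z^{i+1}\langle j+1\rangle\longrightarrow 0.
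\end{align}
The rest of the proof consists of four steps.

\vskip 3pt

\emph{Step 1.}\; Let $-n\leq j\leq -1$. By Proposition~\ref{prop:Ulrich}(2), the middle term of (\ref{seq:Z}) has cohomology of dimension $O(q^{n-1})$. The long exact sequence yields
$$h^s(Z^{i+1}\langle j+1\rangle)\approx h^{s+1}(Z^i\langle j\rangle)\quad\mbox{for all } s\geq 0.$$
Applying this for $j=-1,\dots,-n$, we obtain
\begin{align}\label{equ:shift}
h^s(Z^i\langle 0\rangle)\approx h^{s+n}(Z^{i+n}\langle -n\rangle).
\end{align}
Since $\dim Y=n$, the right side is zero for $s\geq 1$. Therefore, we have
$$h^0(Z^i\langle 0\rangle)\approx\chi(Z^i\langle 0\rangle).$$

\vskip 3pt

\emph{Step 2.}\; For fixed $q$, the functions
$$z(j)=\chi(Z^0\langle j\rangle)+\chi(Z^1\langle j\rangle)\quad\mbox{and}\quad w(j)=\chi(\mathcal{O}_Y\langle j\rangle)$$
are polynomials in $j$ of degree at most $n$. Let $\Delta$ be the forward difference operator. By (\ref{seq:Z}), we have $z(j)+z(j+1)=(\dim V)\, w(j)$, that is, $(2+\Delta)z=(\dim V)\,w$. Since $\Delta^{n+1}$ kills both polynomials, we infer that
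$$z(0)=\dim V\cdot\sum_{s=0}^n\frac{(-1)^s}{2^{s+1}}\,(\Delta^sw)(0).$$
The number $(\Delta^sw)(0)$ is a fixed linear combination of $w(0),\dots,w(s)$. So Proposition~\ref{prop:Ulrich}(1) gives $(\Delta^sw)(0)\approx m_q\binom{n}{s}$. Together with Step~1, this yields
\begin{align}\label{equ:count}
h^0(Z^0\langle 0\rangle)+h^0(Z^1\langle 0\rangle)\approx\frac{m_q\dim V}{2}\sum_{s=0}^n\binom{n}{s}\Big(-\frac{1}{2}\Big)^s=\frac{m_q\dim V}{2^{n+1}}.
\end{align}

\vskip 3pt

\emph{Step 3.}\; The vector $\epsilon_q$ defines an injection $\mathcal{O}_Y\rightarrow Z^0$. Consequently, we have
$$h^0(Z^0\langle 0\rangle)\geq h^0(\mathcal{O}_Y\langle 0\rangle)\approx m_q.$$
We compare this with (\ref{equ:count}), divide by $m_q$, and let $q$ tend to infinity. We obtain $\dim V\geq 2^{n+1}$.

\vskip 3pt

\emph{Step 4.}\; Assume that $n$ is even and that $\tau$ is given. The surjection $\tau_q\colon V^0\otimes_k\mathcal{O}_Y\rightarrow\mathcal{O}_Y$ vanishes on the boundaries, and thus on $Z^0$. By (\ref{seq:Z}), it induces a surjection
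$$Z^1\langle -n\rangle\longrightarrow\mathcal{O}_Y\langle -n-1\rangle.$$
The functor $H^n(Y,-)$ is right exact. Since $n$ is even, we have $Z^{1+n}=Z^1$. By (\ref{equ:shift}) and Proposition~\ref{prop:Ulrich}(3), we obtain
$$h^0(Z^1\langle 0\rangle)\approx h^n(Z^1\langle -n\rangle)\geq h^n(\mathcal{O}_Y\langle -n-1\rangle)\approx m_q.$$
In view of Step~3, the left side of (\ref{equ:count}) is at least $2m_q-O(q^{n-1})$. This gives $\dim V\geq 2^{n+2}$.
\end{proof}

\subsection{} We apply the above proposition to the endomorphism complex.

\begin{thm}\label{thm:proj}
Let $Y$ be a projective scheme of dimension $n$ over a field $k$, with an ample globally generated line bundle $L$. Let $d^0$ and $d^1$ be $N\times N$ matrices of sections of $L$, with $N\geq 1$, such that $d^0d^1=d^1d^0=\omega\cdot{\rm Id}$ for some $\omega\in H^0(Y,L^2)$. Assume that the $N\times N$ minors of $D$ have no common zero on $Y$. Then we have $N\geq 2^{\lfloor n/2\rfloor}$.
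\end{thm}

\begin{proof}
We may assume that $n\geq 1$ and that $k$ is algebraically closed. Then $n+1$ general sections of $L$ have no common zero. They define a morphism $Y\rightarrow\mathbb{P}^n$, which is finite since $L$ is ample, and surjective since $\dim Y=n$.

Multiplication of $n$ binary linear forms defines a finite surjective morphism $T\rightarrow\mathbb{P}^n$, along which $\mathcal{O}(1)$ pulls back to $\mathcal{O}(1,\dots,1)$. The hypotheses on $D$ are preserved under pullback. So we may replace $Y$ by $Y\times_{\mathbb{P}^n}T$, and assume that $Y$ and $L$ are as in Section~3.

Assume that $k$ has characteristic zero. The finite morphism $\pi\colon Y\rightarrow T$, the two matrices, the section $\omega$ and their equations descend to a finitely generated subring $k_0$ of $k$. The image of the descended morphism is closed and contains the generic point of $T_{k_0}$. So this morphism is surjective. The common zero locus of the minors is proper over $k_0$ with empty generic fibre. After localizing $k_0$, it is empty. We pass to the algebraic closure of the residue field at a maximal ideal of $k_0$. In summary, we may assume that $k$ has positive characteristic.

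Let $V$ be the $\mathbb{Z}_2$-graded algebra of endomorphisms of $k^N\oplus k^N$. It has dimension $4N^2$. For a homogeneous element $g\in V$, set
$$\partial(g)=Dg-(-1)^{|g|}gD\in V\otimes_k H^0(Y,L).$$
Since $D^2$ is scalar, $\partial$ squares to zero. Let $y$ be a closed point of $Y$, and trivialize $L$ at $y$. By Lemma~\ref{lem:local}, the factorization $D(y)$ has a contracting homotopy $h$. Any homogeneous cycle $g$ of $\partial(y)$ equals $\partial(y)(hg)$. Therefore, $\partial$ is exact on each fibre.

The identity $\epsilon\in V^0$ is a cycle. The supertrace $\tau\colon V^0\rightarrow k$ is nonzero in any characteristic, and it vanishes on $Dg+gD$ for each odd $g$. Proposition~\ref{prop:key} gives $4N^2\geq 2^{n+1}$ for $n$ odd, and $4N^2\geq 2^{n+2}$ for $n$ even. In both cases, we have $N\geq 2^{\lfloor n/2\rfloor}$.
\end{proof}

\section{The rank conjecture}

In this section, we deduce Theorem~I by blowing up the ideal of entries.

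Let $(S,\mathfrak{m})$ be a local ring and $P^\bullet$ a reduced matrix factorization of $\omega$ of size $N$. Consider the blow-up and its closed fibre
$$B={\rm Proj}\bigoplus_{j\geq 0}I^j,\qquad Y={\rm Proj}\bigoplus_{j\geq 0}I^j/\mathfrak{m}I^j.$$
The \emph{analytic spread} $\ell$ of $I$ is the Krull dimension of $\bigoplus_{j\geq 0}I^j/\mathfrak{m}I^j$. We have $\ell\geq{\rm ht}\, I$ by \cite[Corollary~8.3.9]{HS}. If $\ell\geq 1$, then $Y$ is a projective scheme of dimension $\ell-1$ over $S/\mathfrak{m}$, and $L=\mathcal{O}_Y(1)$ is very ample.

We view the entries of $D$ as elements of degree one in the Rees algebra $\bigoplus_j I^j$, and $\omega$ as an element of degree two. The equation $D^2=\omega\cdot{\rm Id}$ holds in this algebra. Thus $D$ becomes a matrix of sections of $\mathcal{O}_B(1)$.

\begin{thm}\label{thm:size}
Assume that $P^\bullet$ is balanced. Then we have $N\geq 2^{\lfloor(\ell-1)/2\rfloor}$.
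\end{thm}

\begin{proof}
We may assume that $\ell\geq 1$. By (\ref{equ:red}), the $N\times N$ minors of $D$, placed in degree $N$, generate an ideal of the Rees algebra which contains all elements of large degree. So they have no common zero on $B$. We apply Theorem~\ref{thm:proj} to $Y$ and $L$.
\end{proof}

A bound on the size does not by itself bound the rank of the cokernel. For balanced factorizations, the following lemma bridges this gap.

\begin{lem}\label{lem:half}
Assume that $S$ is regular, that $\omega$ is a prime element, and that $P^\bullet$ is balanced with $\ell\geq 2$. Then ${\rm Cok}(d^0)$ has rank $N/2$ over $R=S/(\omega)$.
\end{lem}

\begin{proof}
Since $\det d^0\cdot\det d^1=\omega^N$ and $S$ is factorial, we have $\det d^0=\omega^\rho$ and $\det d^1=\omega^{N-\rho}$ up to units, for some integer $\rho$. The length of ${\rm Cok}(d^0)$ at the prime $(\omega)$ equals $\rho$. Since $\omega$ annihilates this module, $\rho$ is its rank over $R$.

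For $y\in Y$, the ring $\mathcal{O}=\mathcal{O}_{B,y}$ is a local domain which dominates $S$. Write $I\mathcal{O}=g\mathcal{O}$ and $\omega'=\omega/g^2$. As in the previous proof, some $N\times N$ minor of $D/g$ is invertible in $\mathcal{O}$. By Lemma~\ref{lem:local}, the factorization $D/g$ is isomorphic to $(1;\omega')^{\oplus a}\oplus(\omega';1)^{\oplus(N-a)}$ for some $a$. Up to a unit of $\mathcal{O}$, we obtain
\begin{align}\label{equ:det}
\omega^{2\rho-N}=\det d^0/\det d^1=\omega'^{\,N-2a}.
\end{align}
The element $\omega$ is a nonzero non-unit in $\mathcal{O}$. So it suffices to find a point $y$ at which the right side of (\ref{equ:det}) is a unit.

Since $\ell\geq 2$, there is an integral curve $C$ in $Y$. If $\omega'$ is a unit at some point of $C$, we are done. Otherwise, the section $\omega$ of $L^2$ vanishes on $C$, and $D$ defines a locally split exact periodic complex on $C$. The kernels $Z^0$ of $d^0$ and $Z^1$ of $d^1$ are vector bundles on $C$, of ranks $N-a$ and $a$ respectively. In particular, $a$ is constant along $C$. We have two exact sequences
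$$0\rightarrow Z^0\rightarrow\mathcal{O}_C^N\rightarrow Z^1\otimes L\rightarrow 0\quad\mbox{and}\quad 0\rightarrow Z^1\rightarrow\mathcal{O}_C^N\rightarrow Z^0\otimes L\rightarrow 0.$$
Taking degrees, we obtain
$$a\deg(L|_C)=-\deg Z^0-\deg Z^1=(N-a)\deg(L|_C).$$
Since $L$ is ample, we infer that $N=2a$. So the right side of (\ref{equ:det}) equals $1$.
\end{proof}

\begin{thm}\label{thm:rank}
Let $S$ be a regular local ring and $0\neq\omega\in\mathfrak{m}^2$. Assume that the singular locus of $R=S/(\omega)$ has codimension $c\geq 2$ in ${\rm Spec}\,R$. For any reduced balanced matrix factorization $P^\bullet$ of $\omega$ of size $N$, we have
$${\rm rank}_R\,{\rm Cok}(d^0)=N/2\geq 2^{\lfloor(c-2)/2\rfloor}.$$
\end{thm}

\begin{proof}
By Serre's criterion, the local ring $R$ is normal. So $\omega$ is a prime element. The ideal $I$ contains $I_N(D)$, which has height at least $c+1$ in $S$ by Corollary~\ref{cor:sing}. Hence we have $\ell\geq c+1\geq 3$. Theorem~\ref{thm:size} gives $N\geq 2^{\lfloor c/2\rfloor}$, and Lemma~\ref{lem:half} completes the proof.
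\end{proof}

\begin{rem}\label{rem:limit}
(1) Let $P^\bullet$ be an arbitrary reduced factorization. If the $N\times N$ minors of $D$ have no common zero on some closed subscheme of $Y$ of dimension $n$, the same argument gives $N\geq 2^{\lfloor n/2\rfloor}$.

(2) Not every factorization is balanced. Let $S$ be a power series ring over a field in at least two variables, and let $\omega$ be a smooth cubic form. Assume that $d^0$ has linear entries and $d^1$ has quadratic entries. Then $I=\mathfrak{m}$, and the only $N\times N$ minor of $D$ outside $\mathfrak{m}^{N+1}$ is $\pm\det d^0$. So $P^\bullet$ is not balanced. For such factorizations, the bound in (1) says nothing. Balancedness is used to make all the differentials in (\ref{seq:Z}) have the same degree, and we do not know how to remove this assumption.
\end{rem}

\section{Matrices of forms and double covers}

In this section, we prove Theorem~III and compare the bound with its noncommutative counterpart.

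\begin{thm}\label{thm:forms}
Let $(S,\mathfrak{m})$ be a regular local ring with residue field $k$, and let $e\geq 1$. Assume that $\omega\in\mathfrak{m}^{2e}\setminus\mathfrak{m}^{2e+1}$, and denote by $\bar{\omega}\in{\rm gr}_\mathfrak{m}(S)=k[x_1,\dots,x_d]$ its initial form. Assume that the non-regular locus of the hypersurface $\bar{\omega}=0$ has codimension $s$ in $\mathbb{A}^d_k$. Then every matrix factorization of $\omega$ with entries in $\mathfrak{m}^e$ has size
$$N\geq 2^{\lfloor(s-1)/2\rfloor}.$$
If $\omega$ is a prime element, then ${\rm Cok}(d^0)$ has rank $N/2$ over $S/(\omega)$.
\end{thm}

\begin{proof}
The images of $d^0$ and $d^1$ in $\mathfrak{m}^e/\mathfrak{m}^{e+1}$ form a matrix factorization $\bar{D}$ of $\bar{\omega}$ by forms of degree $e$. By Corollary~\ref{cor:sing}, the homogeneous ideal $I_N(\bar{D})$ has height at least $s$. Over the algebraic closure of $k$, its zero locus in $\mathbb{P}^{d-1}$ is therefore disjoint from some linear subspace $Y$ of dimension $s-1$. We apply Theorem~\ref{thm:proj} to $Y$ and $L=\mathcal{O}_Y(e)$.

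Since $\det\bar{d}^0\cdot\det\bar{d}^1=\bar{\omega}^N$ is nonzero, the element $\det d^0$ has order $Ne$. If $\omega$ is prime, then $\det d^0$ is a unit times $\omega^\rho$, where $\rho$ is the rank of ${\rm Cok}(d^0)$. Comparing orders, we obtain $2e\rho=Ne$.
\end{proof}

This implies Theorem~III(1). Indeed, a square presentation matrix $d^0$ of the module of sections is injective, and $d^1=\omega\,(d^0)^{-1}$ is a matrix of forms of degree $e$; see \cite{Eis}. We localize at the vertex of the cone, where $d=s=n+2$. The rank of the bundle is then $N/2\geq 2^{\lfloor(n-1)/2\rfloor}$.

Let $k$ be algebraically closed of characteristic different from $2$. Let $f$ be a form of degree $2e$ in $x_0,\dots,x_n$ which defines a smooth hypersurface. Consider the double cover $\varphi\colon X\rightarrow\mathbb{P}^n$ with equation $t^2=f$. A vector bundle $E$ on $X$ is an \emph{Ulrich bundle} if $\varphi_*E$ is trivial. We refer to \cite{Vac} for Ulrich bundles on double covers.

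\begin{thm}\label{thm:double}
Every nonzero Ulrich bundle $E$ on $X$ has rank at least $2^{\lfloor(n-1)/2\rfloor}$.
\end{thm}

\begin{proof}
Let $\rho$ be the rank of $E$. Then $\varphi_*E\simeq\mathcal{O}^{2\rho}$, and $t$ acts on it by a matrix $M$ of forms of degree $e$ with $M^2=f\cdot{\rm Id}$. So $(t-M,\, t+M)$ is a matrix factorization of $t^2-f$ of size $2\rho$ over $k[x_0,\dots,x_n,t]$. The hypersurface $t^2=f$ is regular away from the origin. By Corollary~\ref{cor:sing}, the minors of size $2\rho$ have no common zero away from the origin.

We substitute $t=x_{n+1}^e$. This yields two matrices of forms of degree $e$ which satisfy the hypotheses of Theorem~\ref{thm:proj} on $\mathbb{P}^{n+1}$. We infer that $2\rho\geq 2^{\lfloor(n+1)/2\rfloor}$.
\end{proof}

\begin{rem}
We verify that Theorem~III is sharp over $\mathbb{C}$. The Fermat form of degree $2e$ in $2m$ variables can be written as $\sum_{i=1}^m a_ib_i$ with forms $a_i$ and $b_i$ of degree $e$. In $2m+1$ variables, it can be written as $a_0^2+\sum_{i=1}^m a_ib_i$.

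For (1), we take the Koszul factorization of the Fermat form in $n+2$ variables, with the additional factor $(a_0;a_0)$ when $n$ is odd. It has size $2^{\lfloor(n+1)/2\rfloor}$. So its cokernel has rank $2^{\lfloor(n-1)/2\rfloor}$.

For (2), let $f$ be the Fermat form in $n+1$ variables, and set $m=\lfloor (n+1)/2\rfloor$. Let $D$ be the $2^m\times 2^m$ matrix of $(a_1;b_1)\otimes\cdots\otimes(a_m;b_m)$, and let $\gamma$ be the grading involution. We set $M=D$ for $n$ odd, and $M=D+a_0\gamma$ for $n$ even. Then $M^2=f\cdot{\rm Id}$. So $M$ defines a sheaf $E$ on $X$ with $\varphi_*E$ trivial of rank $2^m$. It is maximal Cohen--Macaulay on the smooth variety $X$, and thus an Ulrich bundle of rank $2^{m-1}=2^{\lfloor(n-1)/2\rfloor}$.
\end{rem}

Over noncommutative rings, the size alone satisfies no such bound. The next example shows how to correct it for skew polynomial rings.

\begin{exm}\label{exm:nc}
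{\rm Let $k$ be algebraically closed. Consider the skew polynomial ring
$$A=k\langle x_1,\dots,x_d\rangle/(x_ix_j-q_{ij}x_jx_i\; |\; i<j),$$
where the $q_{ij}$ are roots of unity. Choose an irreducible family of invertible $t\times t$ matrices $\gamma_1,\dots,\gamma_d$ satisfying the same relations. Let $\omega$ be a central element of degree $2e$. Consider a matrix factorization $P^\bullet$ of $\omega$ over $A$, in the sense of \cite{CW}, of size $N$ and with homogeneous entries of degree $e$. Assume that its endomorphism algebra in the stable category is finite dimensional. We claim that
$$Nt\geq 2^{\lfloor(d-1)/2\rfloor}.$$

Consider the homomorphism from $A$ to the ring of $t\times t$ matrices over $k[y_1,\dots,y_d]$ which sends $x_i$ to $y_i\gamma_i$. The center of $A$ is spanned by monomials. By Schur's lemma, each central monomial is sent to a nonzero scalar multiple of the corresponding monomial in the $y_i$. So $P^\bullet$ is sent to a commutative matrix factorization of size $Nt$, whose entries are forms of degree $e$. By the finiteness assumption, some central power of each $x_i$ acts null-homotopically on $P^\bullet$. Hence some power of each $y_i$ acts null-homotopically on its image. By Lemma~\ref{lem:local}, the hypotheses of Theorem~\ref{thm:proj} hold on $\mathbb{P}^{d-1}$. This proves the claim.

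Assume that the characteristic of $k$ is not $2$, that $d$ is odd, and that all $q_{ij}$ equal $-1$. Then $t=2^{(d-1)/2}$, and $\omega=\sum_i x_i^2=(\sum_i x_i)^2$ has a factorization of size $N=1$. Each $x_i^2$ acts null-homotopically on it, so the finiteness assumption holds. Thus the claimed bound is attained.}
\end{exm}

\end{document}
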